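\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\hat}{\widehat}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cS}{\mathcal{S}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Existence of duals and characterization of scale functions
for standard processes with no positive jumps}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider a standard process on an interval which has no positive jumps and can reach every higher level. We give a necessary and sufficient condition for it to have a standard dual process. We extend Noba's description of duality by scale functions from open intervals to all intervals, and show that his measurability and reference measure assumptions always hold. On an open interval, we determine which pairs of a kernel and a measure are the scale function and the reference measure of such a process.
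\end{abstract}

\section{Introduction}

Let us begin with two classical cases. A spectrally negative L\'evy process $X$ with Laplace exponent $\Psi$ has scale functions $W^{(q)}$, whose Laplace transforms are $1/(\Psi-q)$ and which solve the two-sided exit problem (see \cite[Chapter 8]{Kyp}). It also has a dual process, namely $-X$. A regular diffusion is its own dual, and on an open interval without inner killing it can be constructed from its scale function and speed measure (see \cite{ItoMcK}).

Noba (\cite{Nob}) used the excursion measures $n_y$ to attach the scale functions
\begin{align}
W_X^{(q)}(x,y)=\frac{1}{n_y[e^{-qT_x};T_x<\infty]},\qquad x>y, \label{nobadef}
\end{align}
to a standard process $X$ with no positive jumps on an interval $\bT$. Here $T_x$ is the hitting time of $x$. He assumed that $\bE_x[e^{-T_y}]$ is positive and jointly measurable and that a reference measure $m$ exists. Given a second such process $\hat X$ with no negative jumps, he proved in \cite[Theorem 4.5]{Nob} that duality relative to $m$ implies
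\begin{align}
W_X^{(q)}(x,y)=W_{-\hat X}^{(q)}(-y,-x),\qquad q\ge0, \label{sym}
\end{align}
in the interior of $\bT$, and that the converse holds when $\bT$ is open. Duality of refracted processes is studied in \cite{Nob2}. Noba--Yamato (\cite{NobYam}) relaxed positivity to one direction and expanded $W^{(q)}$ in powers of $q$. They and Yamato (\cite{Yam}) keep the other two assumptions.

Noba's theorem compares two given processes and does not say whether $X$ has a dual. General theory provides a left-continuous moderate Markov dual (see \cite{ChuWal,Get}), or a right process on an enlarged space with a new topology (Beznea--R\"ockner \cite{BezRoc}). It does not provide a standard process on $\bT$.

In this paper $\bT$ is any interval, and we assume only that $\bP_x(T_y<\infty)>0$ for $x<y$. This is needed for \eqref{nobadef} to be finite. We prove the following.
\begin{enumerate}
\item The measurability assumption holds and a reference measure exists (Theorem \ref{structure}).
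\item Duality is equivalent to \eqref{sym} for a single $q$, together with one boundary condition for each endpoint in $\bT$ (Theorem \ref{duality}). The boundary conditions cannot be omitted.
\item The process $X$ has a standard dual relative to $m$ if and only if $m$ is excessive and $X$ has no holding point and no \emph{floor} (Theorem \ref{existence}). An interior floor is a level at which $X$ can arrive from above without passing below it at once. For open $\bT$, the condition on $X$ says that $y\mapsto W_X^{(0)}(x,y)/W_X^{(0)}(a,y)$ is continuous for $y<x<a$. It can fail for irreducible Feller processes.
\item For open $\bT$, we find all pairs $(W^{(0)}_X,m)$ and construct $X$ from its pair (Theorem \ref{inverse}).
\end{enumerate}

Our main tool is the Laplace transform of the commute time between two points. The resolvent formula in which it appears has a counterpart for skip-free chains, due to Choi--Patie (\cite{ChoPat}). We recall that Patie and Vigon announced related formulas on the line. We have not been able to consult that work, and we claim no priority for the existence of resolvent densities. The construction of a process from a potential kernel goes back to Hunt (\cite{Hun}). For continuous kernels, the idea of testing finite submatrices is found in Eisenbaum--Kaspi (\cite{EisKas}) and Eisenbaum (\cite{Eis}). Our kernels may be discontinuous.

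Section \ref{Pre} fixes notation and lists the classical results we use. Section \ref{Sca} constructs the scale functions. Section \ref{Dua} treats the duality of two given processes, and Section \ref{Exi} the existence of a dual. Section \ref{Inv} characterizes scale functions. Appendix \ref{Exa} contains examples.

\section{Preliminary}\label{Pre}

Let $\bT$ be an interval with $b_0=\inf\bT<a_0=\sup\bT$. All subintervals are intersected with $\bT$. Standard processes are those of \cite[I.9.2]{BluGet}, so left limits and quasi-left-continuity are required only before the lifetime $\zeta$. Functions vanish at the cemetery, and $e^{-q\cdot\infty}=0$ even for $q=0$.

We write $D_x$, $D_x^-$, $D_x^<$ for the first times $t\ge0$ at which the process enters $\{x\}$, $(-\infty,x]$, $(-\infty,x)$, and $T_x=\inf\{t>0:X_t=x\}$. The point $x$ is \emph{regular} if $\bP_x(T_x=0)=1$. It is a \emph{holding point} if the process started at $x$ stays there for a positive time.

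Let $\cS(\bT)$ be the class of standard processes on $\bT$ which have no positive jumps and satisfy
\begin{itemize}
\item[(A)] $\bP_x(D_y<\infty)>0$ for all $x<y$ in $\bT$.
\end{itemize}
We write $\hat X\in\hat\cS(\bT)$ if $-\hat X\in\cS(-\bT)$. The resolvent of $X$ is denoted by $R_q$. We call $q\ge0$ \emph{admissible} if $R_q1$ is bounded, which is always the case for $q>0$. The kernel $R_q$ for one admissible $q$ determines the law of $X$, because $R_p=\sum_{n\ge0}(q-p)^nR_q^{n+1}$ for $p$ near $q$ and $R_p$ is analytic in $p>0$.

We use the following classical facts.
\begin{itemize}
\item[(F1)] Excessive and $q$-excessive functions are a.s.\ right-continuous along the paths. A standard process killed on leaving an open subinterval is standard on that subinterval. A regular point carries a continuous local time, unique up to a factor and with finite $1$-potential (see \cite[Chapters II, III, V]{BluGet}).
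\item[(F2)] A sub-Markov resolvent $(V_p)$ on $C_0(\bT)$ such that $pV_pf\to f$ pointwise as $p\to\infty$, for all $f\in C_0(\bT)$, belongs to a Feller semigroup $(Q_t)$ and hence to a Hunt process. Moreover $Q_tf=\lim_n(\frac nt V_{n/t})^nf$ (the Hille--Yosida theorem and \cite[I.9.4]{BluGet}).
\item[(F3)] Let $Y$ be standard with semigroup $(Q_t)$, let $\alpha\ge0$, and let $u:\bT\to(0,\infty)$ be a Borel excessive function with $Q_tu\le e^{-\alpha t}u$. Then there is a standard process $X$ such that, for stopping times $T$ and $\Lambda\in\mathcal F_{T+}$,
\[
\bP_x(\Lambda,\,T<\zeta)=u(x)^{-1}\bE^Y_x[e^{\alpha T}u(Y_T);\Lambda,\,T<\zeta].
\]
This is the transformation by a supermartingale multiplicative functional (\cite{KunWat}, \cite[\S62]{Sha}).
\end{itemize}

For $b<a$ in $\bT$, let $\tau_{b,a}=D_b^-\wedge D_a\wedge\zeta$.

\begin{Lem}\label{basic}
Let $X\in\cS(\bT)$.
\begin{enumerate}
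\item[(i)] If $x<a_0$, then $D_a\downarrow0$ $\bP_x$-a.s.\ as $a\downarrow x$.
\item[(ii)] $\sup_{x\in(b,a)}\bE_x[\tau_{b,a}]<\infty$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $S=\inf\{t:X_t>x\}$. By (A), $\bP_x(S<\infty)>0$. On this event $X_S=x$ and $S\circ\theta_S=0$. The strong Markov property gives $\bP_x(S=0)=1$, which proves (i).

Choose $t$ with $\varepsilon=\bP_b(D_a\le t)>0$. A path from $b$ to $a$ visits each $x\in(b,a)$, so $\bP_x(D_a\le t)\ge\varepsilon$. Hence $\bP_x(\tau_{b,a}>nt)\le(1-\varepsilon)^n$.
\end{proof}

\section{Scale functions and commute times}\label{Sca}

We first describe the form which the resolvent of a process in $\cS(\bT)$ must take.

\begin{Def}
We call $(\varphi,w,\nu)$ a \emph{scale triple} on $\bT$ if the following hold.
\begin{itemize}
\item[(S1)] $\varphi:\bT\to(0,\infty)$ is nondecreasing and right-continuous, and $\nu$ is a Radon measure with full support.
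\item[(S2)] $w:\bT^2\to[0,1]$ is nondecreasing in $x$ and nonincreasing in $y$, and $w(x,y)>0$ exactly when $x>y$. On $\{x>y\}$ it is continuous in $x$ and right-continuous in $y$.
\item[(S3)] $w(x,y)\to1$ as $x\uparrow a_0$ if $a_0\notin\bT$, and as $y\downarrow b_0$ if $b_0\notin\bT$.
\item[(S4)] $\nu(\{y\})\,w(y+,y)=0$ for $y<a_0$.
\item[(S5)] If $a_0\in\bT$ and $\nu(\{a_0\})=0$, then $w(a_0,a_0-)=0$ and $\varphi(a_0-)=\varphi(a_0)$.
\end{itemize}
The \emph{kernel of the triple} is $U=\varphi K$, where
\[
Kf(x)=\int_\bT(1-w(x,y))f(y)\,\nu(dy).
\]
\end{Def}

Note that (S2) makes $w$ jointly Borel.

\begin{Lem}\label{triple}
\begin{enumerate}
\item[(i)] If $K|f|$ is finite, then $Kf$ is continuous. This uses only {\rm(S2)} and {\rm(S4)}.
\item[(ii)] If $u,v$ are continuous and $\varphi u+v\ge0$ $\nu$-a.e., then $\varphi u+v\ge0$ everywhere.
\item[(iii)] The kernel determines the triple up to replacing $(\varphi,\nu)$ by $(c\varphi,\nu/c)$ with a constant $c>0$.
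\end{enumerate}
\end{Lem}

\begin{proof}
For fixed $x$, the function $w(\cdot,y)$ is continuous at $x$ for $\nu$-a.e.\ $y$. Monotonicity and dominated convergence give (i). Claim (ii) follows from (S1) and (S5). On $[x,a_0]$ we have $U(x,\cdot)=\varphi(x)\nu$. Together with (S5), this determines $\varphi$ and $\nu$ up to $c$. Then each $w(x,\cdot)$ is determined a.e., hence everywhere by right-continuity.
\end{proof}

For the rest of this section, let $X\in\cS(\bT)$ and $h_q(x,y)=\bE_x[e^{-qD_y}]$.

\begin{Thm}\label{structure}
For each admissible $q$ there is a scale triple $(\varphi_q,w_q,\nu_q)$ with kernel $R_q$, and
\begin{align}
h_q(x,y)=\frac{\varphi_q(x)}{\varphi_q(y)}(1-w_q(x,y)),\qquad x,y\in\bT. \label{hit}
\end{align}
Moreover,
\begin{align}
w_q(y+,y)=1-\bE_y[e^{-qT_y}],\qquad y<a_0, \label{diag}
\end{align}
and $w_q(a_0,a_0-)=0$ if $a_0\in\bT$ is not a holding point. In particular, $\bE_x[e^{-T_y}]$ is jointly Borel, and $\nu_1(A)=0$ if and only if $R_11_A\equiv0$.
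\end{Thm}

\begin{proof}
We drop the index $q$ from $h$ and from the triple.

$i)$ The strong Markov property gives $h(x,y)h(y,z)\le h(x,z)$, with equality if $x\le y\le z$. So there is a positive nondecreasing $\varphi$ with $h(x,y)=\varphi(x)/\varphi(y)$ for $x\le y$. It is right-continuous by Lemma \ref{basic}(i). Define $w$ by \eqref{hit}. Then $w(x,y)=0$ for $x\le y$, and $1-w(x,y)=h(x,y)h(y,x)$ for $x>y$. Also
\begin{align}
(1-w(x,y))(1-w(y,z))\le1-w(x,z),\qquad x,y,z\in\bT. \label{tri}
\end{align}
Taking $x\le y$, or $y\le z$, gives the monotonicity in (S2).

$ii)$ Under $\bP_u$, let $C(v)=D_v+D_u\circ\theta_{D_v}$ be the time of the first return to $u$ after a visit to $v\neq u$. Then
\begin{align}
1-w(x,y)=\bE_x[e^{-qC(y)}]=\bE_y[e^{-qC(x)}],\qquad x>y. \label{comm}
\end{align}
This is less than $1$. For $q>0$ that is clear, and for $q=0$ equality would force $\zeta=\infty$.

Let $v_n$ lie on one side of $u$ and move monotonically away from $u$, with limit $v$. Since there are no positive jumps, an excursion from $u$ which visits $v_n$ and returns also visits $v_1$. Only finitely many such excursions end in a bounded time interval, because their ends form a renewal process with positive steps. Hence the nondecreasing sequence $C(v_n)$ either tends to $\infty$ or is eventually equal to some $C<\zeta$. In the second case the first passage times to or beyond $v_n$ increase to a time at most $C$. Quasi-left-continuity then gives $v\in\bT$ and $C(v)=C$.

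In both cases $e^{-qC(v_n)}\to e^{-qC(v)}$, where $C(v)=\infty$ for $v\notin\bT$. For $q=0$ we use $\zeta<\infty$ here. This proves (S3), left-continuity in $x$ and right-continuity in $y$.

Under $\bP_y$, Lemma \ref{basic}(i) applied at time $D_x$ shows that $C(x')=C(x)$ for $x'>x>y$ with $x'$ close to $x$. This gives right-continuity in $x$. Applied at time $0$, it shows that $C(x)\downarrow T_y$ as $x\downarrow y$. This gives \eqref{diag}.

$iii)$ If $x\le c$ and $A\subset[c,a_0]$, then $R_q(x,A)=h(x,c)R_q(c,A)$. So there is a Radon measure $\nu$ which equals $R_q(c,\cdot)/\varphi(c)$ on $[c,a_0]$ for every $c$. It has full support by right-continuity of paths.

Let $c\le d$, $A\subset[c,d]$ and $x\in\bT$. We have $R_q(x,A)\ge h(x,c)\varphi(c)\nu(A)$. For $u\in[c,d]$, the inequality $R_q(c,A)\ge h(c,u)R_q(u,A)$ gives $R_q(u,A)\le h(u,d)\varphi(d)\nu(A)$. By the strong Markov property at the entrance time of $[c,d]$, this bound holds with $x$ in place of $u$. Thus
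\[
\varphi(x)(1-w(x,c))\nu(A)\le R_q(x,A)\le\varphi(x)(1-w(x,d))\nu(A).
\]
Let $c\le d$ run over a countable dense set containing the discontinuities of $w(x,\cdot)$ and the endpoints in $\bT$. We obtain $R_q=\varphi K$.

$iv)$ Visits to an irregular point form a discrete set of times. So atoms of $\nu$ are regular, and \eqref{diag} gives (S4).

Suppose that $a_0\in\bT$ is not a holding point, as is the case when $\nu(\{a_0\})=0$. Under $\bP_{a_0}$ we have $D_y^-\downarrow0$ and $X_{D_y^-}\to a_0$ as $y\uparrow a_0$. The process $R_q1(X_t)$ is right-continuous, and $K1$ is continuous and positive. Hence $\varphi(a_0-)=\varphi(a_0)$. It follows that
\[
1-w(a_0,y)=\bE_{a_0}[e^{-qD_y^-}\varphi(X_{D_y^-})]/\varphi(a_0)\to1,
\]
which proves (S5).
\end{proof}

We call a $\sigma$-finite measure $m$ equivalent to $\nu_1$ a \emph{reference measure}. A \emph{normalization} consists of such an $m$ and a Borel function $\ell:\bT\to(0,\infty)$ with $\ell\,m=\varphi_1\nu_1$. Let $dL^y$ be the local time at $y$ if $y$ is regular, and a multiple of the counting measure of $\{t\ge0:X_t=y\}$ otherwise. Put
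\[
g_q(x,y)=\bE_x\Big[\int_{[0,\infty)}e^{-qt}dL^y_t\Big]=h_q(x,y)g_q(y,y),
\]
and fix the factor in $L^y$ by $g_1(y,y)=\ell(y)$. By Theorem \ref{structure}, $R_1(x,dy)=g_1(x,y)m(dy)$. For admissible $q$, the Markov property and Fubini's theorem give
\begin{align}
g_q(\cdot,y)=g_1(\cdot,y)+(1-q)R_qg_1(\cdot,y). \label{res}
\end{align}
So $g_q$ is finite and Borel, and the resolvent equation gives $R_q(x,dy)=g_q(x,y)m(dy)$. With $\psi_q(y)=g_q(y,y)/\varphi_q(y)$ we have $\nu_q=\psi_qm$.

\begin{Def}
For $q\ge0$, let $W^{(q)}(x,y)=0$ if $x\le y$, and
\[
W^{(q)}(x,y)=\frac1{h_q(y,x)}\,\bE_y\Big[\int_{[0,D_x)}e^{-qt}dL^y_t\Big]\quad\text{if }x>y.
\]
We write $W=W^{(0)}$.
\end{Def}

\begin{Rem}
For $x>y$ this is \eqref{nobadef}, by the compensation formula (compare \cite[Lemma 3.5]{Nob}). Our value on the diagonal differs from that of \cite{Nob} because we count a visit at time $0$. The local time accumulated before $D_x$ is exponential or a multiple of a geometric variable, and by (A) it is not a.s.\ infinite. Hence $0<W(x,y)<\infty$ for $x>y$, and $W^{(q)}\to W$ as $q\downarrow0$.
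\end{Rem}

For admissible $q$, the expectation in the definition equals $g_q(y,y)-h_q(y,x)g_q(x,y)$. Therefore, on all of $\bT^2$,
\begin{align}
W^{(q)}(x,y)=\varphi_q(x)w_q(x,y)\psi_q(y),\qquad
g_q(x,y)=\varphi_q(x)\psi_q(y)-W^{(q)}(x,y). \label{fact}
\end{align}

The next identities are \cite[Theorems 3.4 and 3.6]{Nob} and \cite[Theorem 3.5]{NobYam}, now under (A) alone. We write $F\otimes G(x,y)=\int F(x,u)G(u,y)m(du)$.

\begin{Cor}\label{exit}
Let $q\ge0$, $b<a$ in $\bT$ and $x,y\in(b,a)$. Then
\begin{align}
\bE_x[e^{-qD_a};D_a<D_b^-]&=\frac{W^{(q)}(x,b)}{W^{(q)}(a,b)}, \label{two}\\
\bE_x\Big[\int_{[0,\tau_{b,a})}e^{-qt}dL^y_t\Big]&=\frac{W^{(q)}(x,b)}{W^{(q)}(a,b)}W^{(q)}(a,y)-W^{(q)}(x,y), \label{pot}
\end{align}
and \eqref{pot} is the $m$-density of the $q$-resolvent of $X$ killed at $\tau_{b,a}$. Moreover, on $\bT^2$,
\begin{align}
W^{(q)}=\sum_{n\ge0}q^nW^{\otimes(n+1)}. \label{series}
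\end{align}
\end{Cor}

\begin{proof}
Let $q>0$, $A=\bE_x[e^{-qD_a};D_a<D_b]$ and $B=\bE_x[e^{-qD_b};D_b<D_a]$. Between $D_b^-$ and $D_b$ the process does not exceed $b$. So the left sides of \eqref{two} and \eqref{pot} are $A$ and $g_q(x,y)-Ag_q(a,y)-Bg_q(b,y)$. The killed resolvent decomposes in the same way. Since $\varphi_q(x)=A\varphi_q(a)+B\varphi_q(b)$, \eqref{fact} gives
\[
g_q(x,y)-Ag_q(a,y)-Bg_q(b,y)=AW^{(q)}(a,y)-W^{(q)}(x,y),\qquad y\ge b.
\]
The left side vanishes at $y=b$. This proves \eqref{two} and \eqref{pot}, and $q=0$ follows by a limit.

Now let $0<r<q$ and $y<a$. The process killed at $D_a$ has resolvent density $g^a_q(x,y)=h_q(x,a)W^{(q)}(a,y)-W^{(q)}(x,y)$ below $a$. As in \eqref{res},
\begin{align*}
g^a_r(y,y)-g^a_q(y,y)&=(q-r)\int_{u<a} g^a_r(y,u)g^a_q(u,y)m(du),\\
h_r(y,a)-h_q(y,a)&=(q-r)\int_{u<a} g^a_r(y,u)h_q(u,a)m(du).
\end{align*}
Subtract the first line from $W^{(q)}(a,y)$ times the second, and divide by $h_r(y,a)$. We get $W^{(q)}-W^{(r)}=(q-r)W^{(r)}\otimes W^{(q)}$. This extends to $r=0$ by dominated convergence, since $W^{(r)}\le W^{(q)}$ and $M=\int_{(y,a)}W^{(q)}(a,u)m(du)$ is finite. By monotonicity in the first variable, $W^{\otimes n}\otimes W^{(q)}(a,y)\le W^{(q)}(a,y)M^n/n!$. Iteration gives \eqref{series}.
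\end{proof}

\section{Duality on an arbitrary interval}\label{Dua}

In this section and the next, $X\in\cS(\bT)$ and $m$ is a Radon measure on $\bT$ with full support. We put $\langle f,g\rangle=\int fg\,dm$.

\begin{Def}
A standard process $\hat X$ on $\bT$ with resolvent $\hat R_q$ is a \emph{dual} of $X$ relative to $m$ if $\langle f,R_qg\rangle=\langle\hat R_qf,g\rangle$ for all $q>0$ and Borel $f,g\ge0$. The measure $m$ is \emph{excessive} if $q\,mR_q\le m$ for all $q>0$.
\end{Def}

Taking $f=1$, we see that $m$ is excessive whenever a dual exists.

\begin{Lem}\label{exc}
If $m$ is excessive, then it is a reference measure. More precisely, $m=\eta\nu_1$, where $\eta$ is nondecreasing, is positive and finite on $(b_0,a_0)$, and satisfies
\begin{align}
\eta(y)\ge(1-w_1(x,y))\,\eta(x),\qquad y<x. \label{eta}
\end{align}
\end{Lem}

\begin{proof}
By the resolvent equation, the measures $p\,mR_{p+1}\le m$ increase with $p$. Their limit is $m$, by right-continuity of paths and Fatou's lemma. Also $p\,mR_{p+1}=\lambda_pR_1$ with $\lambda_p=p(m-p\,mR_{p+1})\ge0$. So we may take
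\[
\eta(y)=\sup_{p\in\mathbb N}\int\lambda_p(du)\,\varphi_1(u)(1-w_1(u,y)).
\]
This function is nondecreasing, and it satisfies \eqref{eta} by \eqref{tri}. It is positive and finite in the interior because $m$ is Radon with full support. If $\nu_1(\{b_0\})>0$, then $\eta(b_0)>0$ by (S4) and \eqref{eta}.
\end{proof}

Let $\hat X\in\hat\cS(\bT)$. By Lemma \ref{exc}, duality is possible only if $m$ is a reference measure for both processes, so we assume this. We put $\hat W^{(q)}(x,y)=W^{(q)}_{-\hat X}(-y,-x)$ and define $\hat w_q(x,y)$ by the same reflection. Then \eqref{fact} becomes
\[
\hat W^{(q)}(x,y)=\hat\psi_q(x)\hat w_q(x,y)\hat\varphi_q(y),\qquad
\hat g_q(y,x)=\hat\psi_q(x)\hat\varphi_q(y)-\hat W^{(q)}(x,y).
\]

\begin{Thm}\label{duality}
The process $\hat X$ is a dual of $X$ relative to $m$ if and only if $W^{(r)}=\hat W^{(r)}$ holds $m\times m$-a.e.\ for some $r\ge0$ and, for all $q>0$ and $f\ge0$,
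\begin{align}
\langle1,\hat R_qf\rangle&=\langle R_q1,f\rangle\quad\text{in case }b_0\in\bT, \label{bcb}\\
\langle1,R_qf\rangle&=\langle\hat R_q1,f\rangle\quad\text{in case }a_0\in\bT. \label{bca}
\end{align}
When this is so, $w_1=\hat w_1$ on $\bT^2$, and the local times can be normalized so that $W^{(q)}=\hat W^{(q)}$ on all of $\bT^2$ for every $q\ge0$.
\end{Thm}

\begin{Rem}
If both processes are conservative, \eqref{bcb} and \eqref{bca} say that $m$ is invariant for $\hat X$ and for $X$, respectively.
\end{Rem}

\begin{proof}[Proof of Theorem \ref{duality}]
For a given $q>0$, put $\rho=\varphi_q/\hat\psi_q$ and $\sigma=\hat\varphi_q/\psi_q$.

$i)$ Assume duality. Then \eqref{bcb} and \eqref{bca} are clear. Take $q=1$. We have $g_1(x,y)=\hat g_1(y,x)$ a.e., so $\rho(x)=\sigma(y)$ for a.e.\ pair $x\le y$. Consider the rectangles $\{x\le z\le y\}$ for interior $z$, and the pairs $x=y$ at endpoint atoms. They show that $\rho$ and $\sigma$ are a.e.\ equal to one constant $c$. Hence $w_1=\hat w_1$ a.e.

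By (S2), for $x>y$ the value $w_1(x,y)$ is the essential supremum of $w_1$ on $\{(x',y'):y<y'<x'<x\}$. The same is true of $\hat w_1$. So $w_1=\hat w_1$ everywhere.

Change $\ell$ and $\hat\ell$ on null sets so that both equal $\varphi_1\hat\varphi_1/c$. Then $g_1(x,y)=\hat g_1(y,x)$ everywhere. For $q>0$, \eqref{res} and the resolvent equation give
\[
g_q(x,y)=g_1(x,y)+(1-q)\langle g_1(x,\cdot),g_1(\cdot,y)\rangle+(1-q)^2\langle g_1(x,\cdot),R_qg_1(\cdot,y)\rangle.
\]
By duality, $g_q(x,y)=\hat g_q(y,x)$ everywhere. Thus $\varphi_q(x)\psi_q(y)=\hat\psi_q(x)\hat\varphi_q(y)$ for all $x\le y$, and hence for all $x,y$. Therefore $W^{(q)}=\hat W^{(q)}$. The case $q=0$ follows by a limit.

$ii)$ Assume the stated conditions. By \eqref{series}, $W^{(q)}=\hat W^{(q)}$ a.e.\ for some $q>0$. For this $q$ we have, a.e.,
\begin{align}
\rho(x)w_q(x,y)&=\sigma(y)\hat w_q(x,y), \label{d1}\\
g_q(x,y)-\hat g_q(y,x)&=\hat\psi_q(x)\psi_q(y)(\rho(x)-\sigma(y)). \label{d2}
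\end{align}
If $b_0\notin\bT$, let $y_n\downarrow b_0$ outside a null set. By \eqref{d1} and (S3), $\rho(x)=\lim_n\sigma(y_n)$ for a.e.\ $x$.

If $b_0\in\bT$, then $\nu_q=R_q(b_0,\cdot)/\varphi_q(b_0)$ is finite. By \eqref{bcb}, for a.e.\ $x$ both terms on the left of \eqref{d2} have $m(dy)$-integral $R_q1(x)$. So $\rho(x)=\nu_q(\bT)^{-1}\int\sigma\,d\nu_q$ for a.e.\ $x$.

In either case $\rho$ is a.e.\ constant. The same argument at $a_0$ shows that $\sigma$ is a.e.\ constant, and the formulas for $\rho$ show that the constants agree. So \eqref{d2} vanishes, and duality holds for this $q$. It extends to all $q>0$ by the power series for the resolvent and analyticity.
\end{proof}

\section{Existence of dual processes}\label{Exi}

\begin{Def}
A point $z\in\bT\setminus\{a_0\}$ is a \emph{floor} if $\bP_x(D_z^-<\infty,\,X_{D_z^-}=z)>0$ for some $x>z$, and
\[
\bP_z(D_z^<>0)=1\ \text{ in case } z>b_0,\qquad \bP_z(T_z>0)=1\ \text{ in case } z=b_0.
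\]
We call $b_0$ an \emph{inaccessible state} if $b_0\in\bT$ and $\bP_x(D_{b_0}<\infty)=0$ for all $x>b_0$.
\end{Def}

\begin{Thm}\label{existence}
The process $X$ has a standard dual relative to $m$ if and only if $m$ is excessive and $X$ has neither a floor nor a holding point. Unless $b_0$ is an inaccessible state, the dual is unique in law and belongs to $\hat\cS(\bT)$.
\end{Thm}

We need three lemmas. The first is a converse of Theorem \ref{structure}.

\begin{Lem}\label{real}
Let $\alpha\ge0$, and let $U$ be the kernel of a scale triple $(\varphi,w,\nu)$. Suppose that $U$ is bounded on $L^\infty(\nu)$, and that for each $p>0$ there is a positive operator $U_p$ on $L^\infty(\nu)$ with
\begin{align}
(\alpha+p)U_p1\le1,\qquad U-U_p=pUU_p=pU_pU. \label{hyp}
\end{align}
Then $U$ is the $\alpha$-resolvent of a process in $\cS(\bT)$.
\end{Lem}

\begin{proof}
$i)$ \emph{A resolvent of kernels.} Lemma \ref{triple}, applied to indicators of compact sets, shows that $U1$ is bounded everywhere. By \eqref{hyp}, $U_p=U(I+pU)^{-1}$, so $(U_p)$ satisfies the resolvent equation. Define $U_pf$ at every point as $U(f-pU_pf)$. By Lemma \ref{triple}(ii), positivity, \eqref{hyp} and the resolvent equation now hold at every point. Since $0\le U_p\le U$, each $U_p$ is a kernel.

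For $f\ge0$ we have $pU_pUf\le Uf$. Take bounded probability densities $f_n$ with respect to $\nu$ which concentrate towards $a_0$, and which are carried by $\{a_0\}$ if that point is an atom. Then $Uf_n\to\varphi$ pointwise, where we use (S5) at $a_0$. By Fatou's lemma, $pU_p\varphi\le\varphi$.

$ii)$ \emph{Passage to $C_0(\bT)$.} If $b_0\in\bT$, put $H=1$. Otherwise use (S3) to choose $y_n\downarrow b_0$ with $1-w(y_{n-1},y_n)\le2^{-n}$. Choose bounded probability densities $f_n$ with compact support in $(b_0,y_n]$, and put $H=1+\sum_nKf_n$. Then $H$ is finite, hence continuous, and $H(x)\to\infty$ as $x\downarrow b_0$.

In both cases $\chi=\varphi H$ satisfies $pU_p\chi\le\chi$. By (S3), $Kf/H\in C_0(\bT)$ for bounded $f$ with compact support. Define
\[
V_pf=U_p(\chi f)/\chi,\qquad V_0f=U(\chi f)/\chi=K(\chi f)/H.
\]
For $0\le f\in C_c(\bT)$, the function $V_pf$ is continuous and lies between $0$ and $V_0f\in C_0(\bT)$. So $(V_p)_{p>0}$ is a sub-Markov resolvent on $C_0(\bT)$.

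$iii)$ \emph{Strong continuity.} Fix $z\in\bT$ and put $\lambda_p(dx)=pU_p(z,dx)\varphi(x)/\varphi(z)$. Then $\lambda_p(1)\le1$ and $\lambda_p(H)\le H(z)$. Let $\lambda$ be a vague limit point of $\lambda_p$ as $p\to\infty$. For bounded $f$ with compact support,
\[
\lambda_p(Kf)=Kf(z)-U_pf(z)/\varphi(z)\to Kf(z).
\]
Since $Kf/H\in C_0(\bT)$, we get $\lambda(Kf)=Kf(z)$. Therefore
\begin{align}
\int\lambda(dx)(1-w(x,y))=1-w(z,y) \label{branch}
\end{align}
for $\nu$-a.e.\ $y$, and by right-continuity for all $y<a_0$.

If $z<a_0$ or $\nu(\{z\})>0$, take $y=z$. Otherwise let $y\uparrow a_0$ and use (S5). In each case $\lambda$ is a probability measure carried by $\{x\le z\}$. For $y<z$, \eqref{branch} now gives
\[
0<w(z,y)=\int\lambda(dx)w(x,y)\le\lambda((y,z])\,w(z,y).
\]
Hence $\lambda=\delta_z$. So $pV_pf(z)=\lambda_p(Hf)/H(z)\to f(z)$ for $f\in C_c(\bT)$, and then for $f\in C_0(\bT)$. By (F2) there is a Hunt process $Y$ with resolvent $(V_p)$ and semigroup $(Q_t)$. Its potential kernel is $V_0$.

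$iv)$ \emph{We have $Y\in\cS(\bT)$.} The continuous function $1/H$ satisfies $pV_p(1/H)\le1/H$, so it is excessive for $Y$. Let $x<a<a_0$, and let $S$ be the entrance time of $[a,a_0]$. If $f\ge0$ vanishes below $a$, then $V_0f(x)=\bE^Y_x[V_0f(Y_S);S<\infty]$. Thus
\[
\frac1{H(x)}=\bE^Y_x\Big[\frac{1-w(Y_S,y)}{H(Y_S)};S<\infty\Big]
\]
for a.e.\ $y\ge a$, and by right-continuity for $y=a$. But $\bE^Y_x[1/H(Y_S);S<\infty]\le1/H(x)$. So $w(Y_S,a)=0$, that is $Y_S=a$, a.s.\ on $\{S<\infty\}$, and this event has probability $H(a)/H(x)$. Applying this at rational times and levels, we see that $Y$ has no positive jumps.

It remains to reach $a_0$ when $a_0\in\bT$. With probability $H(a_0)/H(x)$, all $D_a$ with $x<a<a_0$ are finite. Choose $0\le f\in C_c(\bT)$ with $V_0f(a_0)>0$. The supermartingale $V_0f(Y_t)$ tends to $0$ a.s.\ as $t\to\infty$, so on this event $\lim_{a\uparrow a_0}D_a<\infty$. Since $Y$ is a Hunt process, it is at $a_0$ at that time.

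$v)$ \emph{Return to $U$.} By (S1), $u=1/\chi$ is lower semicontinuous. By \eqref{hyp}, $(\alpha+p)V_pu\le u$. Apply the formula in (F2) to functions in $C_c(\bT)$ increasing to $u$. We get $Q_tu\le e^{-\alpha t}u$, and lower semicontinuity shows that $u$ is excessive. The process given by (F3) has $\alpha$-resolvent $f\mapsto\chi V_0(f/\chi)=Uf$. On each $\{t<\zeta\}$ its law up to time $t$ is equivalent to that of $Y$, so it belongs to $\cS(\bT)$.
\end{proof}

\begin{Lem}\label{floor}
A point $z\in(b_0,a_0)$ is a floor if and only if $w_1(x,z-)>w_1(x,z)$ for some $x>z$.
\end{Lem}

\begin{proof}
Let $x>z$. By the zero-one law, Lemma \ref{basic}(i) and the positivity of \eqref{two},
\begin{align}
\bP_z(D_x<D_z^<)>0\iff\bP_z(D_z^<>0)=1. \label{irr}
\end{align}
Under $\bP_x$, let $E$ be the event that $C(z)<\infty$ and $X\ge z$ on $[0,C(z)]$. On $E$ we have $C(y)\ge D_z^<>C(z)$ for all $y<z$. Off $E$ we have $C(y)=C(z)$ for $y<z$ close to $z$. By \eqref{comm}, $w_1(x,\cdot)$ jumps at $z$ exactly when
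\[
\bP_x(E)=\bP_x(D_z^-<\infty,\,X_{D_z^-}=z)\,\bP_z(D_x<D_z^<)
\]
is positive.
\end{proof}

\begin{Lem}\label{rev}
Let $\hat X$ be any standard dual of $X$ relative to $m$. If $b_0$ is an inaccessible state, then $\hat\bP_m(D_{b_0}<\infty)=0$. Otherwise $\hat X\in\hat\cS(\bT)$.
\end{Lem}

\begin{proof}
By Laplace inversion the semigroups are in duality. Comparing finite-dimensional distributions, we get the usual time reversal: $(\hat X_s)_{s<t}$ under $\hat\bP_m(\,\cdot\,;t<\zeta)$ has the same law as $(X_{(t-s)-})_{s<t}$ under $\bP_m(\,\cdot\,;t<\zeta)$. In particular, $\hat X$ has no negative jumps $\hat\bP_m$-a.e.

We also note that if a standard process has left limit $x$ at a time $s<\zeta$, then a.s.\ it visits $x$ during $[r,s]$ for each rational $r<s$. This is quasi-left-continuity along the entrance times, after $r$, of shrinking closed neighbourhoods of $x$.

Suppose that $b_0$ is an inaccessible state. By Lemma \ref{basic}(i) and the last remark, neither $X_s$ nor $X_{s-}$ equals $b_0$ for $0<s<\zeta$. Lemma \ref{exc} gives $m(\{b_0\})=0$, and time reversal gives the first claim.

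Otherwise, let $y<x$ in $\bT$. With positive $\bP_m$-measure, $X$ visits $y$ at a positive time and later visits $x$. By time reversal and the remark, with positive $\hat\bP_m$-measure $\hat X$ visits $x$ and later $y$. The strong Markov property at these visits shows that $\hat\bP_x(D_y<\infty)>0$, and that there are no negative jumps under $\hat\bP_x$ or $\hat\bP_y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
We may assume that $m$ is excessive. Write $w=w_1$.

$i)$ Suppose that $b_0$ is an inaccessible state. Then $m(\{b_0\})=0$, and the restriction $X'$ of $X$ to $\bT\setminus\{b_0\}$ has the same floors and holding points as $X$. A dual of $X'$ becomes a dual of $X$ when we add $b_0$ as a trap. By Lemma \ref{rev}, a dual of $X$ killed at $D_{b_0}$ is a dual of $X'$. So we may exclude this case.

Only $a_0$ can be a holding point, by Lemma \ref{basic}(i). If it is one, then $w(a_0,a_0-)>0$ by \eqref{comm}. By Theorem \ref{structure} and Lemma \ref{floor}, the absence of floors and holding points is thus equivalent to
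\begin{align}
\begin{gathered}
w(x,\cdot)\text{ is continuous on }\{y<x\}\text{ for every }x,\\
w(b_0+,b_0)=0\ \text{ if }b_0\in\bT,\qquad w(a_0,a_0-)=0\ \text{ if }a_0\in\bT.
\end{gathered}\label{crit}
\end{align}

$ii)$ Suppose that a dual $\hat X$ exists. By Lemma \ref{rev} it lies in $\hat\cS(\bT)$, and by Lemma \ref{exc} and Theorem \ref{duality} we have $w=\hat w_1$. Condition (S2) for $-\hat X$ gives the first line of \eqref{crit}. At $b_0$, use (S4) for $X$ if $m(\{b_0\})>0$, and (S5) for $-\hat X$ if not. At $a_0$, exchange the roles of the two processes.

For bounded $f$, duality determines $\hat R_1f$ a.e. This function is left-continuous, and it is right-continuous at $b_0\in\bT$ unless $m(\{b_0\})>0$. So it is determined everywhere, and the dual is unique.

$iii)$ Suppose that \eqref{crit} holds. For interior $z$, continuity in each variable gives
\[
w(z+,z)=\inf_{y<z<x}w(x,y)=w(z,z-).
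\]
With (S4) and \eqref{crit}, this shows that
\begin{align}
m(\{z\})\,w(z,z-)=0,\qquad z>b_0. \label{atom}
\end{align}
Let $\eta$ be as in Lemma \ref{exc}. By \eqref{eta} and \eqref{crit}, it is positive, finite and continuous at the endpoints in $\bT$. By \eqref{eta} and \eqref{atom}, it is left-continuous at the atoms of $m$. Put $\hat\varphi(y)=1/\eta(y-)$, where $\eta(b_0-)$ means $\eta(b_0)$. Then $\hat\varphi$ is nonincreasing, left-continuous and a.e.\ equal to $1/\eta$. Consider
\begin{align}
\hat Uf(y)=\hat\varphi(y)\int_\bT(1-w(x,y))f(x)\,\varphi_1(x)m(dx). \label{dualres}
\end{align}
After the reflection $(x,y)\mapsto(-y,-x)$, this is the kernel of a scale triple on $-\bT$. Indeed, (S1) is clear, (S2) and (S5) follow from \eqref{crit} and the continuity of $\eta$ at $b_0$, (S3) is unchanged, and (S4) is \eqref{atom}.

Since $m$ is excessive, $qR_q$ is a positive contraction of $L^1(m)$. The adjoint of $R_1$ is $\hat U$, and the adjoints of $R_{1+p}$ satisfy \eqref{hyp} with $\alpha=1$. Lemma \ref{real} gives $\hat X\in\hat\cS(\bT)$ with $\hat R_1=\hat U$. Duality holds for $q=1$, hence for all $q>0$.
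\end{proof}

\begin{Cor}
\begin{enumerate}
\item[(i)] Let $\bT$ be open. Then $X$ has a standard dual relative to $m$ if and only if $m$ is excessive and $y\mapsto W(x,y)/W(a,y)$ is continuous on $(b_0,x)$ for all $x<a$.
\item[(ii)] Suppose, as in \cite{Nob}, that $\bP_x(D_y<\infty)>0$ for all $x,y\in\bT$. Then $X$ has a standard dual relative to some Radon measure with full support if and only if it has no floor and no holding point.
\end{enumerate}
\end{Cor}

\begin{proof}
(i) There are no holding points. By \eqref{two}, the ratio is $\bP_x(D_a<D_y^-)$. It is right-continuous in $y$ by quasi-left-continuity, and its jump at $z<x$ has size
\[
\bP_x(D_z^-<D_a,\,X_{D_z^-}=z)\,\bP_z(D_a<D_z^<).
\]
Letting $a\uparrow a_0$ and using \eqref{irr}, we see that this is positive for some $x,a$ exactly when $z$ is a floor.

(ii) We must find an excessive Radon measure with full support, and we use the usual cycle measure. Fix $u\ne v$, write $C=C(v)$, and put $m(f)=\bE_u[\int_0^Cf(X_s)ds]$. Let $(P_t)$ be the semigroup of $X$. For bounded $f\ge0$,
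\[
m(P_tf)=\bE_u\Big[\int_t^{C+t}f(X_s)ds\Big]=m(f)-\bP_u(C=\infty)\,\bE_u\Big[\int_0^tf(X_s)ds\Big]\le m(f).
\]
Given $b<a$ in $\bT$, choose $t$ so that, with $\bP_b$-probability $\varepsilon>0$, the process visits $a,v,u$ in this order by time $t$. The same lower bound holds from every point of $[b,a]$, so $m([b,a])\le t/\varepsilon$. Finally, $m\ge mR_1$ has full support.
\end{proof}

\section{Characterization of scale functions}\label{Inv}

In this section $\bT$ is open. On other intervals $(W,m)$ need not determine the process, as Example \ref{exbd} shows.

Let $m$ be a $\sigma$-finite measure on $\bT$. Let $W:\bT^2\to[0,\infty)$ be any Borel function which is positive exactly on $\{x>y\}$. For $b<a$ in $\bT$ and $x,y\in(b,a)$, put
\[
G_{b,a}(x,y)=\frac{W(x,b)W(a,y)}{W(a,b)}-W(x,y),\qquad
w_{b,a}(x,y)=\frac{W(x,y)W(a,b)}{W(x,b)W(a,y)}.
\]

\begin{Thm}\label{inverse}
There is a process in $\cS(\bT)$ which, for some normalization, has $0$-scale function $W$ and reference measure $m$ if and only if the following hold for all $b<a$ in $\bT$.
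\begin{itemize}
\item[(W1)] For each finite $F\subset(b,a)$, the matrix $(G_{b,a}(x,y))_{x,y\in F}$ has an inverse with nonpositive off-diagonal entries and nonnegative row sums.
\item[(W2)] $W(\cdot,b)$ is right-continuous on $(b,a)$. On $\{b<y<x<a\}$, the function $w_{b,a}$ is continuous in $x$ and right-continuous in $y$.
\item[(W3)] $0<\int_{(b,a)}W(a,y)m(dy)<\infty$, and $W(b+,b)=0$ if $m(\{b\})>0$.
\end{itemize}
The process is unique in law.
\end{Thm}

\begin{proof}
On $(b,a)$ we consider the triple
\begin{align}
\varphi=W(\cdot,b),\qquad w=w_{b,a},\qquad\nu(dy)=\frac{W(a,y)}{W(a,b)}m(dy). \label{loc}
\end{align}
Its kernel is $U(x,dy)=G_{b,a}(x,y)m(dy)$.

$i)$ \emph{Necessity and uniqueness.} Suppose that $(W,m)$ comes from $X$. For $x\in F$, let $S$ be the entrance time of $F\setminus\{x\}$, and put
\[
P(x,y)=\bP_x(S<\tau_{b,a},\,X_S=y),\qquad d(x)=\bE_x\Big[\int_{[0,S\wedge\tau_{b,a})}dL^x_t\Big]>0.
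\]
By \eqref{pot}, the matrix $G$ in (W1) satisfies $G=\mathrm{diag}(d)+PG$. So $G^{-1}=\mathrm{diag}(d)^{-1}(I-P)$, and (W1) holds.

The process killed at $\tau_{b,a}$ lies in $\cS((b,a))$, and $q=0$ is admissible for it by Lemma \ref{basic}(ii). Its hitting probabilities are $G_{b,a}(x,y)/G_{b,a}(y,y)$, so its triple in Theorem \ref{structure} is \eqref{loc}. Now (S1) and (S2) give (W2). Conditions (S1) and (S4) on a larger interval give (W3).

The kernels $U$ determine the laws of the killed processes. These determine the law of $X$, because $\tau_{b,a}\uparrow\zeta$ as $(b,a)\uparrow\bT$.

$ii)$ \emph{Under {\rm(W1)--(W3)}, \eqref{loc} is a scale triple.} By (W1), $G$ is the Green matrix of the Markov chain on $F$ with generator $-G^{-1}$. Hence
\[
0\le G(x,y)\le G(y,y),\qquad G(x,y)G(y,z)\le G(x,z)G(y,y).
\]
These inequalities show that $w\le1$, that $\varphi$ is nondecreasing, and that \eqref{tri} holds. With (W2) and (W3) we obtain (S1), (S2) and (S4). Condition (S5) is void. If $w'=w_{b',a'}$ with $b'<b<a<a'$, then
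\[
w(x,y)=\frac{w'(x,y)\,w'(a,b)}{w'(x,b)\,w'(a,y)},
\]
so (W2) for $w'$ gives (S3). Note also that $\nu$ is finite and $\varphi\le W(a,b)$.

$iii)$ \emph{The operators $U_p$.} Put $k(x,y)=\varphi(x)(1-w(x,y))$. Let $F_n$ be increasing finite sets with dense union in $(b,a)$. Let $\pi_nx$ be the least point of $F_n$ which is at least $x$, or $\max F_n$ if there is none. The functions $k_n(x,y)=k(\pi_nx,\pi_ny)$ converge boundedly to $k$. Indeed, $\pi_nx\le\pi_ny$ if $x\le y$, while for $x>y$ and large $n$,
\[
w(x,\pi_ny)\le w(\pi_nx,\pi_ny)\le w(\pi_nx,y).
\]

The matrix $(k(u,v)\nu(\pi_n^{-1}\{v\}))_{u,v\in F_n}$ is the matrix in (W1) multiplied on the right by a positive diagonal matrix. So it too is the Green matrix of a chain. Lift the $p$-resolvent density of this chain by $\pi_n$. We get a function $k_{n,p}$ with $0\le k_{n,p}\le k_n$ and $p\int k_{n,p}(x,y)\nu(dy)\le1$, such that
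\[
k_n-k_{n,p}=p\,k_n\circ k_{n,p}=p\,k_{n,p}\circ k_n.
\]
Here $\circ$ is composition of kernels with respect to $\nu$. Along a subsequence, $k_{n,p}$ converges weakly in $L^2(\nu\times\nu)$. Since $k_n\to k$ strongly, all these relations pass to the limit. The limit kernel defines an operator $U_p$ satisfying \eqref{hyp} with $\alpha=0$.

$iv)$ \emph{Construction of the process.} By Lemma \ref{real} there is $X^{b,a}\in\cS((b,a))$ with potential kernel $U$. By Lemma \ref{triple}(iii), its triple for $q=0$ is \eqref{loc}. Normalize its local times so that $\psi_0(y)=W(a,y)/W(a,b)$ for every $y$. Then its reference measure is $m$, and by \eqref{fact} its scale function is $W$ on $(b,a)^2$. By \eqref{pot}, killing it on leaving a relatively compact subinterval $(b',a')$ gives a process with the law of $X^{b',a'}$.

Choose $b_n\downarrow b_0$ and $a_n\uparrow a_0$ strictly. By this consistency and Kolmogorov's theorem, there is a process $X$ with lifetime $\lim_n\tau_{b_n,a_n}$ which, killed at $\tau_{b_n,a_n}$, has the law of $X^{b_n,a_n}$. Its paths are right-continuous, and before $\zeta$ they have left limits and no positive jumps. For a stopping time $T$, the strong Markov identity for $f(X_{T+t})$ follows from that of $X^{b_n,a_n}$ by restricting to $\{T+t<\tau_{b_n,a_n}\}$ and letting $n\to\infty$. Quasi-left-continuity holds on each $\{T<\tau_{b_n,a_n}\}$, hence on $\{T<\zeta\}$. Thus $X\in\cS(\bT)$.

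Let $(W',m')$ come from any normalization of $X$. For all $b<a$, the process killed at $\tau_{b,a}$ has potential kernel $G_{b,a}(x,y)m(dy)$. By step $i)$ and Lemma \ref{triple}(iii), $W'(\cdot,b)$ is proportional to $W(\cdot,b)$ on $(b,a)$. So $W'(x,y)=c(y)W(x,y)$ for a positive Borel function $c$, and \eqref{pot} gives $c\,m'=m$. Dividing each $L^y$ by $c(y)$, we obtain the pair $(W,m)$.
\end{proof}

\appendix
\section{Examples}\label{Exa}

\begin{Ex}[A Feller process without a standard dual]
Let $X$ be the Feller process on $\bR$ with generator
\[
f'(x)+\big(f(x-1)-f(x)\big)+\big(f(x\wedge0)-f(x)\big).
\]
It can reach every point from every point, so it satisfies all the assumptions of \cite{Nob}. It can jump onto $0$ from above, and from $0$ it moves upwards for a positive time. Thus $0$ is a floor, and $X$ has no standard dual relative to any Radon measure with full support.

In contrast, let $X\in\cS(\bT)$ with $\bT$ open, and suppose that $\bP_z(D_z^<=0)=1$ for all $z$. Then $X$ has a standard dual relative to every excessive Radon measure with full support, whatever its jumps are.
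\end{Ex}

\begin{Ex}[The boundary conditions are needed]\label{exbd}
Let $X$ be reflecting Brownian motion on $[0,\infty)$, and let $m$ be Lebesgue measure. Let $\hat X$ move like $X$ until its local time at $0$ exceeds an independent exponential variable, and then jump to $1$ and start afresh. Both processes are conservative and irreducible, and both have reference measure $m$. They agree until they hit $0$, and $X$ is its own dual, so $W^{(q)}=\hat W^{(q)}$ a.e.\ for all $q$. But the dual of $X$ is unique, so $\hat X$ is not a dual. Hence \eqref{bcb} cannot be omitted from Theorem \ref{duality}. The pair $(-\hat X,-X)$ shows the same for \eqref{bca}.
\end{Ex}

\begin{Ex}[Diffusions]
Let $W(x,y)=(s(x)-s(y))^+$ with $s$ continuous and strictly increasing. Then
\[
G_{b,a}(x,y)=\frac{(s(x\wedge y)-s(b))(s(a)-s(x\vee y))}{s(a)-s(b)}.
\]
Its finite restrictions are Green matrices of birth and death chains, so (W1) holds. Condition (W2) is clear, and (W3) says that $m$ is Radon with full support. Here Theorem \ref{inverse} gives the minimal $\frac{d}{dm}\frac{d}{ds}$-diffusion of \cite{ItoMcK}.
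\end{Ex}

\end{document}
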